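\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oQ}{\overline{\mathbb Q}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Dc}{D_{\mathrm{cris}}}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sp}{Sp}
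\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Euler factors and generic Hodge filtrations for automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In his work on the infinite fern, Chenevier raised the problem of finding a Zariski dense supply of automorphic Galois representations of fixed level all of whose refinements at $p$ are non-critical. In higher rank it was not known that a given deformation space contains even one.

We solve this problem for definite unitary groups of every rank, when $p$ splits completely, with no hypothesis on the residual representation. More precisely, we show that the filtered $\varphi$-modules of the forms congruent to a given one modulo $p^m$ are Zariski dense in the moduli space of filtered $\varphi$-modules. We also determine the components of the eigenvariety on which the same density holds.
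\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Consider a crystalline representation of $G_{\Q_p}$ with distinct Hodge--Tate weights and distinct Frobenius eigenvalues. It is called \emph{generic} if its Hodge filtration is transverse to every Frobenius-stable flag, that is, if all of its refinements are non-critical. In dimension $2$ this amounts to indecomposability, which is expected of every non-CM cusp form of weight at least $2$ (see \cite{Col96, GV04}). In higher dimensions it is a much stronger condition, and it does not follow from irreducibility.

Chenevier \cite{Che11} showed that the infinite fern of a definite unitary group spans the expected tangent space at a generic point. This led him to the following problem.
\begin{equation}\tag{G}
\text{Are the generic points Zariski dense among automorphic points of fixed level?}
\end{equation}
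For $n=3$ he established the density of points that are generic in a weaker sense, and he identified the lack of generic points as the obstacle in higher rank. The theory of the fern was later extended to all $n$ by Hellmann--Margerin--Schraen \cite{HMS22} and Hernandez--Schraen \cite{HS}, through tangent space calculations that are valid at critical points. These works bypass (G). Indeed, the introduction of \cite{HMS22} points out that there was no way to guarantee the existence of a single generic point in the deformation space. Non-criticality is also a hypothesis elsewhere, for instance in Ding's work on Hodge parameters in the $p$-adic Langlands program \cite{Din}.

Theorem \ref{thm:main} answers (G) affirmatively for all $n$, in Chenevier's setting of a totally split prime. It says more: within any congruence class, the Frobenius eigenvalues and the Hodge filtration satisfy no algebraic relation at all. Theorem \ref{thm:main2} gives a necessary and sufficient condition for the same statement to hold on a single component of the eigenvariety.

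\subsection{Setup}
\label{subsec:setup}

We first describe the moduli space, and then the automorphic points on it. The prime $p$ and the rank $n\geq 1$ are arbitrary, and $[r]=\{1,\dots,r\}$.

\subsubsection{The moduli space}

Let $S$ be a finite set. Write $(e_i)_{i\in S}$ for the standard basis of $\oQ_p^S$, and $\lr I$ for the span of the $e_i$ with $i\in I$. We call $\alpha\in(\oQ_p^\times)^S$ \emph{separated} if
\[
\alpha_i/\alpha_j\notin\{1,p\}\qquad\text{for all } i\neq j .
\]
We call it \emph{regular} if, in addition, $\prod_{I}\alpha_i\neq\prod_J\alpha_j$ for distinct subsets $I,J$ of equal size.

Let $M_S$ be the irreducible variety over $\oQ_p$ of pairs $(\alpha,V)$, where $\alpha$ is separated and $V=(V_1\subset V_2\subset\cdots)$ is a complete flag in $\oQ_p^S$. The diagonal torus $T_S$ acts on $M_S$ through the flag. For $I\subset S$ we have the open subset
\[
M_{S,I}=\{(\alpha,V): \lr I\cap V_{|S|-|I|}=0\}.
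\]
Put $M=M_{[n]}$ and $T=T_{[n]}$. A point of $M$ is \emph{non-critical} if it lies in $M_{[n],[r]}$ for all $r$, and \emph{generic} if it lies in $M_{[n],I}$ for all $I$.

Suppose that a filtered $\varphi$-module of rank $n$ has separated eigenvalues and that its filtration jumps at $h_1<\dots<h_n$. Each ordered eigenbasis gives a point of $M$, with $V_a=\Fil^{h_{n+1-a}}$. We say that this point \emph{represents} the module. Rescaling the basis moves the point in its $T$-orbit.

\subsubsection{The automorphic setting}

Let $F$ be a CM field, with maximal totally real subfield $F^+$, in which $p$ splits completely. Let $\Sigma$ consist of one place of $F$ above each $p$-adic place of $F^+$. Let $G$ be a unitary group in $n$ variables for $F/F^+$, compact at infinity and quasi-split at the finite places. Fix an isomorphism $\mathbb C\cong\oQ_p$ and a compact open subgroup $K=K^p\times\prod_{v\in\Sigma}\GL_n(\Z_p)$.

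Let $\Pi(K)$ be the set of automorphic representations of $G$, of any weight, that have a non-zero $K$-fixed vector. Each $\pi\in\Pi(K)$ has a semisimple Galois representation $\rho_\pi:G_F\to\GL_n(\oQ_p)$, which is crystalline with distinct Hodge--Tate weights at every $v\in\Sigma$ (see \cite{CH13}). We call $\pi$ separated, regular, or generic when all of the modules $\Dc(\rho_\pi|_{G_{F_v}})$ are so. A separated $\pi$ is represented by points of $M^\Sigma$. Finally, we write $\pi'\equiv\pi \pmod{p^m}$ if $\tr\rho_{\pi'}(g)-\tr\rho_\pi(g)\in p^m\overline{\Z}_p$ for all $g\in G_F$.

\subsection{Results, Part I}

Our first theorem concerns an entire congruence class.

\begin{thm}
\label{thm:main}
Let $\pi\in\Pi(K)$ and $m\geq1$. The points of $M^\Sigma$ that represent a separated $\pi'\in\Pi(K)$ with $\pi'\equiv\pi\pmod{p^m}$ are Zariski dense in $M^\Sigma$.
\end{thm}

Regularity and genericity are non-empty open conditions, and Zariski closed subsets of a deformation space are closed under $p$-adic limits. We therefore obtain the answer to (G).

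\begin{cor}
\label{cor:main}
For every $\pi\in\Pi(K)$, the trace of $\rho_\pi$ is a uniform limit of traces of $\rho_{\pi'}$ with $\pi'\in\Pi(K)$ regular and generic. In particular, in any deformation or pseudodeformation space, the regular generic members of $\Pi(K)$ have the same Zariski closure as all members of $\Pi(K)$.
\end{cor}

\begin{rem}
The level is not raised. The prime $p$ may be $2$, and $\rho_\pi$ itself may be a sum of characters.
\end{rem}

\subsection{Results, Part II}

The proof of Theorem \ref{thm:main} passes between components of the eigenvariety $\cE$ of tame level $K^p$. We now fix one component. A \emph{classical point} of $\cE$ will mean one coming from some $\pi\in\Pi(K)$ with an ordering of its Frobenius eigenvalues at each $v\in\Sigma$. We represent it in $M^\Sigma$ using these orderings.

At a non-critical classical point, the ordering at $v$ determines a triangulation $D_1\subset\dots\subset D_n$ of the local $(\varphi,\Gamma)$-module. We refer to the $n-1$ rank two subquotients $D_{r+1}/D_{r-1}$ as the \emph{adjacent extensions}. At a generic point they are non-split. The converse fails pointwise for $n\geq3$, but it holds in families.

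\begin{thm}
\label{thm:main2}
For an irreducible component $\cC$ of $\cE$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a regular non-critical classical point of $\cC$ whose adjacent extensions are non-split at every $v\in\Sigma$.
\item The regular generic classical points are Zariski dense in $\cC$.
\item The points of $M^\Sigma$ representing separated classical points of $\cC$ are Zariski dense in $M^\Sigma$.
\end{enumerate}
\end{thm}

\begin{rem}
The component $\cC$ has dimension $n$ per place, while there are $n+(n-1)(n-2)/2$ moduli per place in $M/T$. So (iii) is a transcendence statement about the way in which the Hodge filtration depends on the weight.
\end{rem}

\subsection{Method of varying one gap}

Start at a non-critical point, and raise the jumps $h_{r+1},\dots,h_n$ by an integer $k$ that is large but $p$-adically small. The resulting points lie on an analytic curve. Their Hodge flags do not vary analytically, but the failure is measured exactly by the values $\epsilon(\alpha_i/\alpha_j)$, for $i\leq r<j$, of the ratio of Euler factors
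\begin{equation}
\label{eq:euler}
\epsilon(z)=\frac{1-p^{-1}z^{-1}}{1-z}.
\end{equation}
This is a form of Perrin-Riou's interpolation of the Bloch--Kato exponential \cite{PR94} (see also \cite{Ber03,Clz08}). We prove the version we need by a residue calculation in \S\ref{sec:residues}.

The Euler factors involve $q=p^k$, which is algebraically independent of the analytic functions of $k$. Hence the Zariski closure of the automorphic points is stable under an algebraic flow on $M$ with parameter $q$. There is one such flow for each subset of $[n]$, and they do not commute. In \S\ref{sec:invariant} we use the zero of $\epsilon$ at $z=p^{-1}$ to show that no proper invariant subvariety contains an indecomposable point. The main theorems are deduced in \S\ref{sec:proofs}.

\subsection{A question}

Does condition (i) of Theorem \ref{thm:main2} hold on every component whose Galois representation has Zariski dense image? For Hida families on $\GL_2/\Q$ this is the subject of \cite{GV04}. We do not answer it here. Nor do we treat places with $F_v\neq\Q_p$, where one would have to vary the weight at one embedding at a time.

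\subsection{Examples}

Let $n=3$. A non-critical flag can be written
\[
V_1=\oQ_p\,(e_3+u_1e_1+u_2e_2),\qquad V_2=V_1+\oQ_p\,(e_2+ce_1).
\]
The adjacent extensions are non-split when $cu_2\neq0$. In that case the flag has the single $T$-invariant $\mathcal L=u_1/(cu_2)$, and it is generic when $\mathcal L\neq0,1$. Theorem \ref{thm:main2} says that no polynomial relation among $\mathcal L,\alpha_1,\alpha_2,\alpha_3$ holds along a component satisfying (i).

For any $n$, condition (i) can sometimes be checked modulo $p$. Suppose that $\cC$ is ordinary, that its residual representation is absolutely irreducible, and that at each $v\in\Sigma$ the latter is uniserial with distinct characters. Every lattice in a sum of two residually distinct characters is split, so (i) holds. By contrast, (i) fails for a family induced from characters of an extension of $F$ in which $p$ splits completely.

\subsection{Notation and conventions}

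Coefficients lie in a finite extension $E$ of $\Q_p$, which we enlarge as needed. Let $\cR$ be the Robba ring over $E$ in the variable $X$, and let $\cR^+$ be the subring of functions on the open unit disc. We write $\cR_A$ and $\cR_A^+$ for their versions over an affinoid algebra $A$. They carry the usual operators $\varphi$ and $\psi$. Put
\[
t=\log(1+X),\qquad dt=\frac{dX}{1+X},\qquad \partial=\frac{d}{dt},
\]
so that $\partial\varphi=p\varphi\partial$ and $\psi\partial=p\partial\psi$. The residue of $f\,dX$ is the coefficient of $X^{-1}$ in $f$.

Let $x$ be the tautological character of $\Q_p^\times$, and let $\unr(a)$ be the unramified character with $p\mapsto a$. The rank one module $\cR(x^{-h}\unr(a))$ equals $t^{-h}\cR e$, where $e$ is $\Gamma$-invariant and $\varphi e=ae$. Its filtration jumps at $h$.

\section{Eigenvarieties and $(\varphi,\Gamma)$-modules}

This section collects the results that we take from the literature.

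\subsection{The eigenvariety}

Let $\cW$ be the space of characters of $\Z_p^\times$. For the following theorem see \cite{Che04}, \cite[\S7]{BC09}, and, for general $F^+$, \cite{Che20} and \cite[\S2]{Che11}.

\begin{thm}[Chenevier]
\label{thm:eigen}
There is a reduced rigid space $\cE$, equidimensional of dimension $n|\Sigma|$, with a continuous pseudocharacter $\cT:G_F\to\mathcal O(\cE)$ and characters $\delta_{v,i}:\Q_p^\times\to\mathcal O(\cE)^\times$ for $v\in\Sigma$ and $i\in[n]$, satisfying the following.
\begin{enumerate}[label=(\alph*)]
\item Let $\omega:\cE\to\cW^{n|\Sigma|}$ be given by the $\delta_{v,i}|_{\Z_p^\times}$. Every point has a basis of affinoid neighborhoods $Y$ such that $\omega(Y)$ is an open affinoid, over which each irreducible component of $Y$ is finite and surjective.
\item Let $\pi\in\Pi(K)$ have jumps $h_{v,1}<\dots<h_{v,n}$. For some ordering $(\alpha_{v,i})_i$ of the Frobenius eigenvalues, and for all orderings if $\pi$ is separated, there is a point at which $\cT=\tr\rho_\pi$ and
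\begin{equation}
\label{eq:param}
\delta_{v,i}=x^{-h_{v,i}}\unr(\alpha_{v,i}).
\end{equation}
\item For each affinoid $Y\subset\cE$ there is an $N\geq1$ with this property: any point of $Y$ at which \eqref{eq:param} holds, with integers $h_{v,i+1}\geq h_{v,i}+N$ and separated $\alpha_v$, arises as in (b).
\end{enumerate}
\end{thm}

Part (c) is the small slope criterion. Separatedness makes the relevant unramified principal series irreducible, so the form it produces is spherical at $p$.

\subsection{Crystalline $(\varphi,\Gamma)$-modules}
\label{subsec:crys}

Let $D$ be a crystalline $(\varphi,\Gamma)$-module over $\cR$, so that $D[1/t]=\cR[1/t]\otimes\Dc(D)$. For a primitive $p^m$-th root of unity $\zeta$, set
\[
\iota_m(f\otimes e)=f(\zeta\exp(t/p^m)-1)\otimes\varphi^{-m}(e).
\]
By \cite{Ber08}, if $\zeta-1$ lies in an annulus over which all of this is defined, then $\iota_m(D)$ spans the lattice
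\begin{equation}
\label{eq:lattice}
\sum_h t^{-h}\,\Q_p(\zeta)[\![t]\!]\otimes_{\Q_p}\Fil^h\Dc(D),
\end{equation}
and these lattices determine $D$. In particular, if the jumps lie between $h_1$ and $h_n$, then
\begin{equation}
\label{eq:sandwich}
t^{-h_1}\cR\otimes\Dc(D)\subset D\subset t^{-h_n}\cR\otimes\Dc(D).
\end{equation}

Now let $D$ have a triangulation with parameters $x^{-h_i}\unr(\alpha_i)$, where $h_1<\dots<h_n$ and $\alpha$ is separated. Then $D$ is de Rham \cite[Prop.~2.3.4]{BC09}, and hence potentially semistable \cite{Ber08}. Inertia acts unipotently through a finite quotient, so it acts trivially, and the monodromy vanishes because $\alpha$ is separated. Thus $D$ is crystalline. Its rank $r$ step has jumps $h_1,\dots,h_r$, so $D$ is represented by a $T$-orbit of non-critical points of $M$.

\subsection{Trianguline families}

We isolate the properties of $\cE$ that our local argument uses.

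\begin{defn}
A \emph{full family} is a reduced affinoid $Y$, equidimensional of dimension $n|\Sigma|$, together with a $(\varphi,\Gamma)$-module over $Y$ for each $v\in\Sigma$, triangulated with parameters $\delta_{v,1},\dots,\delta_{v,n}$. We require that the resulting map $\omega:Y\to\cW^{n|\Sigma|}$ have finite fibers.

A point of $Y$ is \emph{arithmetic} if \eqref{eq:param} holds there with $h_{v,1}<\dots<h_{v,n}$ and $\alpha_v$ separated. It is \emph{$N$-deep} if, moreover, all of the gaps $h_{v,i+1}-h_{v,i}$ are at least $N$.
\end{defn}

\begin{thm}[Liu]
\label{thm:liu}
Let $y\in\cE$ be a regular non-critical classical point with $\rho_\pi$ irreducible. On a small affinoid neighborhood $Y$ of $y$, the pseudocharacter $\cT$ is the trace of a family of irreducible representations. Its $(\varphi,\Gamma)$-modules at the places $v\in\Sigma$ make $Y$ a full family with parameters $\delta_{v,i}$.
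\end{thm}

\begin{proof}
The representation exists near an absolutely irreducible point, and it is a refined family \cite[\S4.3, \S7.5]{BC09}. The main theorem of \cite{Liu15} triangulates a refined family over a Zariski open subspace containing all regular non-critical points.
\end{proof}

We also use \cite[Thm.~4.4.5]{KPX14}: the cohomology of a $(\varphi,\Gamma)$-module over $\cR_A$ is computed by a perfect complex that commutes with base change and satisfies Tate duality and the Euler characteristic formula. Consequently, if $A$ is reduced and $\dim H^0$ and $\dim H^2$ are constant on the fibers, then every $H^i$ is locally free and commutes with base change.

\section{Computation of Hodge flags using residues}
\label{sec:residues}

Here we determine how the Hodge flag changes when one gap is widened. The outcome is Proposition \ref{prop:flow}.

\subsection{Coordinates and flows}
\label{subsec:coords}

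Let $(\alpha,V)\in M_{S,I}$. The space $V_{|S|-|I|}$ has a unique basis of the form
\[
e_j+\sum_{i\in I}u_{ij}e_i\qquad(j\notin I).
\]
Let $V'$ be the flag induced by $V$ on $\lr I$, and let $V''$ be its image in the quotient $\lr{S\smallsetminus I}$. Then $(\alpha,V',V'',u)$ is a system of coordinates on $M_{S,I}$, in which $V'$, $V''$ and $u$ are arbitrary. Since $\alpha$ is separated, $\epsilon_{ij}:=\epsilon(\alpha_i/\alpha_j)$ is a unit, so we may replace $u$ by
\[
w_{ij}=u_{ij}/\epsilon_{ij}.
\]
We call $(\alpha,V',V'',w)$ the \emph{$I$-coordinates}.

\begin{defn}
The flow $g_I(q)$ multiplies $\alpha_j$ by $q$ for every $j\notin I$ and fixes the other $I$-coordinates. At a given point it is defined for all but finitely many $q\in\oQ_p^\times$. Its generator is the vector field $\theta_I=\sum_{j\notin I}\alpha_j\,\partial/\partial\alpha_j$, written in $I$-coordinates. On $M^\Sigma$ we write $g_{v,I}$ and $\theta_{v,I}$ for the flow and the vector field in the factor $v$.
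\end{defn}

The flows commute with the torus. For $I=[r]$ at a non-critical point, the Hodge line of the $r$-th adjacent extension is spanned by $e_{r+1}+u_{r,r+1}e_r$. So that extension is non-split exactly when $u_{r,r+1}\neq0$.

\subsection{A residue formula}

Let $D$ be triangulated as in \S\ref{subsec:crys}, with eigenbasis $e_1,\dots,e_n$. Fix $i\leq r<j$. Let $D'$ be the rank $r$ step of $D$, let $u$ be the matrix attached to $I=[r]$, and put
\[
g=h_{r+1}-h_r,\qquad z=\alpha_i/\alpha_j,\qquad\lambda=p^gz .
\]
By \eqref{eq:sandwich}, the image of $t^{-h_{r+1}}e_j$ lies in $D/D'$. Choose a lift $f\in D$. Applying \eqref{eq:sandwich} to $D'$, we may write
\begin{equation}
\label{eq:def a}
(p^{h_{r+1}}\alpha_j^{-1}\varphi-1)f=\sum_{l\leq r}a_{lj}\,t^{-h_r}e_l,\qquad a_{lj}\in\cR .
\end{equation}

\begin{lem}
\label{lem:residue}
Let $B\in\cR^+$, and suppose that $\mu=(1-\lambda^{-1}\varphi)B$ is killed by $\psi$. Then
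\[
(\partial^{g-1}\mu)(0)\cdot u_{ij}=-(g-1)!\;\epsilon(z)\,\res(a_{ij}B\,dt).
\]
\end{lem}

\begin{proof}
Write $f=t^{-h_{r+1}}(e_j+\sum_{l\leq r}f_le_l)$ with $f_l\in\cR[1/t]$, and put $\xi=t^{-g}f_i$. Then \eqref{eq:def a} gives $a_{ij}=\lambda\varphi(\xi)-\xi$.

We first find the poles of $\xi$. The linear form $e_i^*-\sum_{l>r}u_{il}e_l^*$ kills $\Fil^h$ for $h>h_r$. Its values on the lattice \eqref{eq:lattice} therefore have $t$-adic valuation at least $-h_r$. Evaluating it on $\iota_m(f)$, for $m$ large, we obtain
\[
\alpha_i^{-m}\iota_m(f_i)\equiv\alpha_j^{-m}u_{ij}\pmod{t^g}.
\]
So for each primitive $p^m$-th root of unity $\zeta$, the polar part of $\xi$ at $\zeta-1$ is $z^mu_{ij}t^{-g}$, where $t$ is used as a local coordinate.

Choose a radius $\rho$ with $\rho<|\zeta-1|<\rho^{1/p}$, and let $\res_\rho$ be the residue of the Laurent expansion on the circle $|X|=\rho$. The hypothesis on $\mu$ says that $\psi B=\lambda^{-1}B$. The compatibility of residues with the trace along $X\mapsto(1+X)^p-1$ gives
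\[
\res_{\rho^{1/p}}(\lambda\varphi(\xi)B\,dt)=\res_\rho(\lambda\xi\,\psi(B)\,dt)=\res_\rho(\xi B\,dt).
\]
By the residue theorem on the annulus between the two circles,
\[
\res(a_{ij}B\,dt)=\res_\rho(\xi B\,dt)-\res_{\rho^{1/p}}(\xi B\,dt)
=-\frac{z^mu_{ij}}{(g-1)!}\sum_{\zeta\text{ primitive}}B_1(\zeta-1),
\]
where $B_1=\partial^{g-1}B$.

We have $\psi B_1=p^{g-1}\lambda^{-1}B_1=(pz)^{-1}B_1$, and hence
\[
\sum_{\zeta^{p^m}=1}B_1(\zeta-1)=p^m(\psi^mB_1)(0)=z^{-m}B_1(0).
\]
Subtracting the same identity for $m-1$, we see that the sum over primitive roots is $z^{-m}(1-z)B_1(0)$. It remains to note that $(\partial^{g-1}\mu)(0)=(1-(pz)^{-1})B_1(0)$.
\end{proof}

\subsection{Interpolation along one gap}

Let $\Sp A$ be a closed disc with coordinate $s$. We allow ourselves to shrink it around $s=0$. Fix integers $h_1<\dots<h_n$ and units $\alpha_1,\dots,\alpha_n\in A^\times$ with $\alpha(0)$ separated. We may assume that $\alpha(s)$ is separated for all $s$. We begin with the case of constant weights.

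\begin{lem}
\label{lem:constant}
Let $D$ over $\cR_A$ be triangulated with parameters $x^{-h_i}\unr(\alpha_i)$. There are $\Gamma$-invariant elements $e_i\in D[1/t]$ with $\varphi e_i=\alpha_ie_i$ and
\[
\bigoplus_i t^{-h_1}\cR_Ae_i\subset D\subset\bigoplus_i t^{-h_n}\cR_Ae_i .
\]
They specialize to an eigenbasis at each point, and in this basis the Hodge flag is an analytic function of $s$.
\end{lem}

\begin{proof}
At each point, both
\[
\Hom\big(\cR(x^{-h_1}\unr(\alpha_i(s))),D_s\big)\quad\text{and}\quad\Hom\big(D_s,\cR(x^{-h_n}\unr(\alpha_i(s)))\big)
\]
are one-dimensional, by \eqref{eq:sandwich}. The corresponding groups $H^2$ vanish by duality, as no ratio of eigenvalues equals $p^{-1}$. So over $A$ both $\Hom$-modules are free of rank one and commute with base change. Their generators give maps
\[
\bigoplus_i\cR_A(x^{-h_1}\unr(\alpha_i))\to D\to\bigoplus_i\cR_A(x^{-h_n}\unr(\alpha_i)).
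\]
Checking at each point, we find that the composite is diagonal, with entries in $A^\times t^{h_n-h_1}$. After rescaling, this yields the $e_i$.

Fix a large $m$, and let $h\geq h_1$. Consider the map from $\bigoplus Ae_i$ to the part of $t^{h_1}D/t^hD$ supported at the points $\zeta-1$, for $\zeta$ of order $p^m$. It is a map of finite projective $A$-modules. By \eqref{eq:lattice}, its kernel at $s$ is $\varphi^m\Fil^h\Dc(D_s)$, whose dimension does not depend on $s$. These kernels therefore form a subbundle, and so do their images under $\varphi^{-m}$.
\end{proof}

Now fix $0\leq r<n$, and let $\kappa:\Q_p^\times\to A^\times$ be a continuous character with $\kappa(p)=1$ that is trivial at $s=0$.

\begin{prop}
\label{prop:interp}
Let $D$ over $\cR_A$ be triangulated, with parameters $x^{-h_i}\unr(\alpha_i)$ for $i\leq r$ and $x^{-h_j}\unr(\alpha_j)\kappa^{-1}$ for $j>r$. There are an analytic map $\eta:\Sp A\to M_{[n],[r]}$ and an integer $b$ with the following property. Suppose that $\kappa_s=(x|x|)^k$ for some $k\in p^b\Z_{\geq0}$, and that $g_{[r]}(p^k)\eta(s)$ is defined. Then $g_{[r]}(p^k)\eta(s)$ represents $D_s$.
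\end{prop}

\begin{proof}
Let $D'$ be the rank $r$ step, and let $D''=D/D'$. Lemma \ref{lem:constant} applies to $D'$ and to the twist $D''(\kappa)$. It gives bases $(e_i)_{i\leq r}$ and $(e_j)_{j>r}$, and analytic flags $V'(s)$ and $V''(s)$. At a point as in the statement, undoing the twist raises the jumps by $k$ and multiplies the eigenvalues by $p^k$, without changing the flag. This settles the case $r=0$, so assume $r\geq1$.

For $j>r$, lift $t^{-h_{r+1}}e_j\otimes\kappa^{-1}\in D''$ to an element of $D$, and define $a_{ij}\in\cR_A$ by \eqref{eq:def a}. Put $g=h_{r+1}-h_r$ and $\lambda_{ij}=p^g\alpha_i/\alpha_j$. For $D_s$, the jump $h_{r+1}$ becomes $h_{r+1}+k$ and the eigenvalue $\alpha_j$ becomes $p^k\alpha_j(s)$. Hence $a_{ij}$ and $\lambda_{ij}$ specialize to the quantities of Lemma \ref{lem:residue} for $D_s$, whose gap is $g+k$.

Next we construct $B$ over $A$. Choose $d\geq g$ with $|p^d\lambda_{ij}^{-1}|<1$ on $\Sp A$ for all $i,j$. By Vandermonde's determinant, there are $c_0,\dots,c_{d-1}\in\Q$ such that
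\[
\mu=\sum_{l=0}^{d-1}c_l(1+X)^{1+pl}\quad\text{satisfies}\quad\mu_1:=\mu-\frac{t^{g-1}}{(g-1)!}\in X^d\cR^+ .
\]
Note that $\psi\mu=0$. On each closed disc in the variable $X$, the norm of $\varphi^m\mu_1$ is $O(|p|^{md})$. So the series
\[
B_{ij}=\frac{1}{1-p^{g-1}\lambda_{ij}^{-1}}\cdot\frac{t^{g-1}}{(g-1)!}+\sum_{m\geq0}\lambda_{ij}^{-m}\varphi^m\mu_1
\]
converges in $\cR_A^+$, the first denominator being a unit by separatedness. It satisfies $(1-\lambda_{ij}^{-1}\varphi)B_{ij}=\mu$. Put $\ell_{ij}=\res(a_{ij}B_{ij}\,dt)\in A$.

The number $\nu_k=(\partial^{g+k-1}\mu)(0)=\sum_lc_l(1+pl)^{g+k-1}$ tends to $\nu_0=1$ as $k\to0$ in $\Z_p$. Choose $b$ so that $\nu_k\neq0$ when $p^b\mid k$. By Lemma \ref{lem:residue}, the $[r]$-coordinates of $D_s$ satisfy
\[
w_{ij}=-\frac{(g+k-1)!}{\nu_k}\,\ell_{ij}(s).
\]
The scalar is independent of $i$ and $j$, so it can be removed by rescaling all of the $e_j$ with $j>r$ by one factor. Thus the map $\eta$ with $[r]$-coordinates $(\alpha,V',V'',\ell)$ has the required property.
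\end{proof}

\subsection{Stability under the flows}

We now separate $p^k$ from the analytic variable.

\begin{prop}
\label{prop:flow}
Let $Y$ be a full family and $N\geq1$. Let $Z\subset M^\Sigma$ be a Zariski closed set containing all representatives of all $N$-deep points of $Y$. If $z$ represents any arithmetic point $y\in Y$, then $Z$ contains the $g_{v,[r]}$-orbit of $z$ for all $v\in\Sigma$ and $0\leq r<n$.
\end{prop}

\begin{proof}
Fix $y$, $v$ and $r$. Consider the copy of $\cW$ through $\omega(y)$ obtained by multiplying the weights indexed by $(v,j)$, for $j>r$, by $\kappa^{-1}$ with $\kappa\in\cW$. Locally it is cut out by $n|\Sigma|-1$ equations. As $\omega$ has finite fibers, its preimage in $Y$ is a curve through $y$ on whose components $\kappa$ is non-constant. Normalizing, we obtain a map from a disc $\Sp A$ to $Y$, with $0\mapsto y$, along which $\kappa$ is non-constant. Extend $\kappa$ to $\Q_p^\times$ by $\kappa(p)=1$.

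Put $k_m=(p-1)p^m$. The characters $x^{k_m}$ tend to $1$ in $\cW$, and a non-constant analytic map of discs is open. So for large $m$ there are points $s_m\to0$ with $\kappa_{s_m}=(x|x|)^{k_m}$. Their images $y_m\in Y$ are arithmetic for large $m$. Indeed, each ratio of eigenvalues either tends to its value at $y$ or has valuation tending to $\pm\infty$. The derivative of $\kappa$ at $1$ is an element of $A$ that vanishes at $0$ and equals $k_m$ at $s_m$. Therefore
\begin{equation}
\label{eq:slow}
v_p(s_m)\leq m+O(1).
\end{equation}

\smallskip
\noindent\textbf{Claim.} If $Z$ contains the representatives of $y_m$ for all large $m$, then it contains the $g_{v,[r]}$-orbit of $z$.

\smallskip
Apply Proposition \ref{prop:interp} at $v$, and Lemma \ref{lem:constant} at the other places. After translating by the torus, we get an analytic map $\eta:\Sp A\to M^\Sigma$ such that $\eta(0)=z$ and $g_{v,[r]}(p^{k_m})\eta(s_m)$ represents $y_m$. Use $[r]$-coordinates at $v$, and choose affine charts of the flag varieties around the flags occurring in $z$. In these coordinates $Z$ is defined by polynomials. If $P$ is one of them, then after shrinking the disc,
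\[
P\big(g_{v,[r]}(q)\eta(s)\big)=\sum_aP_a(s)\,q^a\in A[q].
\]
This vanishes at $(s,q)=(s_m,p^{k_m})$ for large $m$. Suppose that some $P_a$ is non-zero, and take the least such $a$. Then $v_p(P_a(s_m))\geq k_m-O(1)$. But $P_a$ has a zero of finite order at $0$, so \eqref{eq:slow} gives $v_p(P_a(s_m))=O(m)$, a contradiction. Hence every $P_a$ vanishes, and setting $s=0$ proves the claim.

It follows that $Z$ contains the representatives of every arithmetic point, by induction on the number of gaps smaller than $N$. Namely, if $y$ has such a gap at $(v,r)$, then $y_m$ has fewer of them, and we apply the claim with $q=1$. The hypothesis of the claim therefore holds for all $y$, $v$ and $r$.
\end{proof}

\section{Invariant subvarieties}
\label{sec:invariant}

This section is purely algebraic. We say that a vector field, defined on an open set, is \emph{tangent} to a closed subset $Z$ if it preserves the ideal of $Z$ on that open set. For irreducible $Z$ this can be tested at a general point.

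\subsection{Two nested flows}

Fix $s\in S$, and let $J\subset I=S\smallsetminus\{s\}$. On $M_{S,I}$ we abbreviate $u_i=u_{is}$ and $w_i=w_{is}$, so that $V_1$ is spanned by $e_s+\sum_{i\in I}u_ie_i$ and $V_a=V_1\oplus V'_{a-1}$. There is a projection
\[
M_{S,I}\to M_I,\qquad(\alpha,V)\mapsto((\alpha_i)_{i\in I},V'),
\]
with fiber coordinates $\alpha_s$ and $(w_i)_{i\in I}$. The preimage of $M_{I,J}$ is $M_{S,I}\cap M_{S,J}$. On $M_{I,J}$, write $(c_{ab})$, with $a\in J$ and $b\in I\smallsetminus J$, for the matrix that \S\ref{subsec:coords} calls $u$.

\begin{lem}
\label{lem:pole}
The field $\theta_J$ on $M_S$ projects to the field $\theta_J$ on $M_I$. Suppose that $Z\subset M_S$ is closed and irreducible, that it meets $M_{S,I}\cap M_{S,J}$, and that $\theta_I$ and $\theta_J$ are tangent to it. Then for each $a\in J$ the field
\[
\Big(\sum_{b\in I\smallsetminus J}\epsilon\Big(\frac{\alpha_b}{p\alpha_a}\Big)\,c_{ab}\,w_b\Big)\frac{\partial}{\partial w_a}
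\]
is tangent to $Z$. The factors $\epsilon(\alpha_b/p\alpha_a)$ are units.
\end{lem}

\begin{proof}
We express $\theta_J$ in $I$-coordinates. Put $\vartheta_{ij}=\alpha_j\,\partial\log\epsilon_{ij}/\partial\alpha_j$. By definition, $\theta_J$ fixes the flags on $\lr J$ and on $\lr{S\smallsetminus J}$, and it multiplies the $(i,j)$ entry of the matrix attached to $J\subset S$ by $\vartheta_{ij}$. The entries of that matrix are the $c_{ab}$ and, in the column $s$, the quantities $u_a-\sum_bc_{ab}u_b$. This proves the first assertion.

The first line of the flag on $\lr{S\smallsetminus J}$ is spanned by $e_s+\sum_bu_be_b$. Hence $\theta_Ju_b=0$, and also $\theta_Jw_b=0$, for $b\in I\smallsetminus J$. For $a\in J$ we find
\[
\theta_Ju_a=\vartheta_{as}\Big(u_a-\sum_bc_{ab}u_b\Big)+\sum_b\vartheta_{ab}c_{ab}u_b ,
\]
and therefore
\begin{equation}
\label{eq:theta w}
\theta_Jw_a=\sum_b(\vartheta_{ab}-\vartheta_{as})\,\frac{\epsilon_{bs}}{\epsilon_{as}}\,c_{ab}\,w_b .
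\end{equation}

Since $\theta_I=\alpha_s\,\partial/\partial\alpha_s$ is tangent to $Z$, the set $Z\cap M_{S,I}$ is the full preimage of a closed subset $Z_1$ under the map that forgets $\alpha_s$. Let $P$ be a local function vanishing on $Z_1$. At each point of $Z_1$ above $M_{I,J}$, the value of $\theta_JP$ is a rational function of $\alpha_s$ that vanishes identically. Its dependence on $\alpha_s$ comes only from \eqref{eq:theta w}. Now
\[
\epsilon_{is}=\frac{1-\alpha_s/(p\alpha_i)}{1-\alpha_i/\alpha_s}.
\]
At $\alpha_s=p\alpha_a$ this has a simple zero if $i=a$. If $i\neq a$, it takes the value $\epsilon(\alpha_i/p\alpha_a)$, which is finite and non-zero by separatedness. So the only double pole at $\alpha_s=p\alpha_a$ is that of $\vartheta_{as}/\epsilon_{as}$, which occurs in $\theta_Jw_a$. The vanishing of the coefficient of $(\alpha_s-p\alpha_a)^{-2}$ in $\theta_JP$ says that the stated field kills $P$ along $Z_1$.
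\end{proof}

\subsection{The flows of a single ordering}

Call a point of $M$ \emph{linked} if it is non-critical and, for each $1\leq r<n$, the entry $u_{r,r+1}$ of the matrix attached to $[r]$ is non-zero. This is an open condition, and it expresses that the adjacent extensions are non-split.

\begin{prop}
\label{prop:linked}
Let $Z\subset M$ be closed, irreducible and $T$-stable. If $Z$ contains a linked point and $\theta_{[r]}$ is tangent to $Z$ for $0\leq r<n$, then $Z=M$.
\end{prop}

\begin{proof}
For $n=1$, use $\theta_\emptyset$. For $n\geq2$, take $s=n$ and $I=[n-1]$. The closure of the image of $Z\cap M_{[n],I}$ in $M_I$ satisfies the same hypotheses, so it equals $M_I$ by induction.

Apply Lemma \ref{lem:pole} with $J=[n-2]$. The sum there has the single term $b=n-1$, and neither $c_{a,n-1}$ nor $w_{n-1}$ vanishes identically on $Z$. So $\partial/\partial w_a$ is tangent to $Z$ for $a\leq n-2$. Rescaling $e_n$ shows that $\sum_aw_a\,\partial/\partial w_a$ is tangent, and hence so is $\partial/\partial w_{n-1}$. Together with $\theta_I$, these fields span the tangent spaces to the fibers over $M_I$.
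\end{proof}

\subsection{The flows of all orderings}

A subset $P\subset S$ \emph{splits} a flag $V$ if the coordinate projection onto $\lr P$ preserves $V$. Such subsets are closed under intersections and complements, so the minimal non-empty ones partition $S$. We call these the \emph{parts} of $V$, and call $V$ \emph{indecomposable} if it has only one part. This is an open condition.

\begin{prop}
\label{prop:indec}
Let $Z\subset M_S$ be closed, irreducible and $T_S$-stable. If $Z$ contains an indecomposable point and $\theta_J$ is tangent to $Z$ for all $J\subset S$, then $Z=M_S$.
\end{prop}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ following from the tangency of $\theta_\emptyset$. Choose $s$ such that $Z^\circ=Z\cap M_{S,I}$ is non-empty, where $I=S\smallsetminus\{s\}$. Let $P$ run over the parts of $V'$ at a general point of $Z^\circ$. These sets split $V'$ on all of $Z^\circ$, and the dimensions of the spaces $V'_a\cap\lr P$ are constant. We thus have morphisms $Z^\circ\to M_P$. Let $Z_P$ be the closure of the image.

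\smallskip
\noindent\textbf{Step 1: $Z_P=M_P$.} Suppose that $Z_P$ meets $M_{P,J_0}$. Choose $a$ such that $V'_a\cap\lr P$ has dimension $|P|-|J_0|$. In every other part $P'$, choose a coordinate complement to $V'_a\cap\lr{P'}$ at a general point. This extends $J_0$ to a set $J\subset I$ such that $J\cap P=J_0$ and $Z$ meets $M_{S,J}$. Along $Z^\circ\cap M_{S,J}$, the matrix $(c_{ab})$ is block diagonal with respect to the parts, and the parts split the flags on $\lr J$ and $\lr{I\smallsetminus J}$. Hence $\theta_J$ projects to $\theta_{J_0}$, which is therefore tangent to $Z_P$. The general point of $Z_P$ is indecomposable, so $Z_P=M_P$ by induction.

\smallskip
\noindent\textbf{Step 2: no $w_a$ vanishes identically on $Z^\circ$, and $\partial/\partial w_a$ is tangent to $Z$ if the part containing $a$ has at least two elements.} Each part $P$ contains some $b$ with $w_b\not\equiv0$, since otherwise $P$ would split $V$ at every point of $Z^\circ$. Now let $a,b$ be any two distinct elements of $P$. Extend $J_0=P\smallsetminus\{b\}$ to a set $J$ as in Step 1. Then $c_{ab}\not\equiv0$, because $Z_P=M_P$, while $c_{ab'}=0$ for $b'\notin P$. By Lemma \ref{lem:pole}, $w_b\,\partial/\partial w_a$ is tangent to $Z$. Taking $b$ with $w_b\not\equiv0$, we see that $\partial/\partial w_a$ is tangent for each $a\in P\smallsetminus\{b\}$. In particular $w_a\not\equiv0$, so we may also exchange the roles of $a$ and $b$.

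\smallskip
\noindent\textbf{Step 3: conclusion.} Suppose first that $I$ is the only part. Then $Z$ dominates $M_I$, and $\theta_I$ and all of the $\partial/\partial w_a$ are tangent to $Z$. (If $|I|=1$, obtain the last field by rescaling $e_s$.) So $Z=M_S$.

It remains to show that $s$ can be chosen so that there is only one part. Work at a general point. Let $f=\sum f_ae_a$ span $V'_1$, and let $P$ be the part with $f\in\lr P$. By Step 1, $f_a\neq0$ for all $a\in P$. By Step 2, all $u_i$ are non-zero, and the ratios $f_a/u_a$ for $a\in P$ are pairwise distinct. Pick $s'\in P$, and put $I'=S\smallsetminus\{s'\}$. Our point lies in $M_{S,I'}$ because $u_{s'}\neq0$. The first line of the flag induced on $\lr{I'}$ is $V_2\cap\lr{I'}$, which is spanned by
\[
f-\frac{f_{s'}}{u_{s'}}\Big(e_s+\sum_{i\in I}u_ie_i\Big).
\]
Every coordinate of this vector indexed by $I'$ is non-zero. So the induced flag is indecomposable, and we may replace $s$ by $s'$.
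\end{proof}

\begin{cor}
\label{cor:product}
Let $Z\subset M^\Sigma$ be closed and $T^\Sigma$-stable. Then $Z=M^\Sigma$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item All $\theta_{v,[r]}$ are tangent to $Z$, and some point of $Z$ is linked at every $v$.
\item All $\theta_{v,I}$ are tangent to $Z$, and some point of $Z$ is indecomposable at every $v$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $z$ be such a point, and fix $v$. Consider the slice of $Z$ obtained by fixing $z_{v'}$ for all $v'\neq v$. The vector fields at $v$ preserve its defining ideal. In characteristic zero they then preserve the ideal of each of its irreducible components, and so does the connected group $T$. By Proposition \ref{prop:linked} or \ref{prop:indec}, a component through $z_v$ equals $M$. So we may replace $z_v$ by any linked, respectively indecomposable, point without leaving $Z$. Doing this for each $v$ in turn shows that $Z$ contains a dense open set.
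\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

We now combine Proposition \ref{prop:flow} with Corollary \ref{cor:product}.

\subsection{An indecomposable starting point}
\label{subsec:start}

Call an increasing tuple of integers $h$ \emph{$C$-spread} if $|\sum_Ih_i-\sum_Jh_j|>C$ for all distinct subsets $I,J$ of equal size. The corresponding weights are Zariski dense in every connected affinoid neighborhood of an integral weight.

The \emph{slopes} $\sigma_{v,i}=v_p(\delta_{v,i}(p))$ are locally constant on $\cE$, and \eqref{eq:param} gives $v_p(\alpha_{v,i})=h_{v,i}+\sigma_{v,i}$. So if $C$ is large compared with the slopes, a point of $C$-spread weight has regular eigenvalues. By Theorem \ref{thm:eigen}(a) and (c), every classical point is a limit of regular classical points that have the same slopes and $C$-spread weights. Since $G_F$ is compact, all classical points close enough to a given one are congruent to it modulo $p^m$.

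Fix $\pi$ and $m$. Let $\cS$ be the set of regular $\pi'\in\Pi(K)$ that are indecomposable at every $v\in\Sigma$ and satisfy $\pi'\equiv\pi\pmod{p^m}$. The next argument is due to Bella\"iche and Chenevier \cite{BC11}.

\begin{lem}
\label{lem:start}
The set $\cS$ is non-empty.
\end{lem}

\begin{proof}
We treat all $v$ at once and omit $v$ from the notation. First choose a regular $\pi_1\equiv\pi\pmod{p^m}$ with slopes $\sigma_i$ and $C$-spread weights $h$, where $C>\sum|\sigma_i|$. Reorder its eigenvalues cyclically. The new point of $\cE$ has slopes $\sigma'_i=h_{i+1}+\sigma_{i+1}-h_i$, with indices modulo $n$. No proper non-empty $I\subset[n]$ is stable under the cyclic shift, so $\sum_I\sigma_i'\neq0$ for every such $I$.

Near this new point, choose a regular $\pi_2\equiv\pi\pmod{p^m}$ with slopes $\sigma'_i$ and $C'$-spread weights $h'$, where $C'>\sum|\sigma'_i|$. Suppose that a proper non-empty $I$ splits its Hodge flag. A direct summand of a weakly admissible module is weakly admissible, so
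\[
\sum_{i\in I}(h'_i+\sigma'_i)=\sum_{j\in J}h'_j
\]
for some $J$ with $|J|=|I|$. This forces $J=I$, and then $\sum_I\sigma'_i=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\cD\subset M^\Sigma$ be the set of all representatives of members of $\cS$, and let $Z$ be its Zariski closure. It is stable under $T^\Sigma$ and under permutations of $[n]$ at each place.

Let $z\in\cD$, and suppose that $z_v\in M_{[n],I}$ with $I\neq[n]$. We show that the $g_{v,I}$-orbit of $z$ lies in $Z$. Every flag is non-critical for some ordering of the basis. Applying this to $V'$ and $V''$ at $v$, and to the flags at the other places, we may assume that $z$ is non-critical at all places and that $I=[r]$.

Let $\pi'\in\cS$ be represented by $z$, and let $y\in\cE$ be the corresponding point. The representation $\rho_{\pi'}$ is semisimple and locally indecomposable, so it is irreducible. By Theorem \ref{thm:liu}, a small neighborhood $Y$ of $y$ is a full family. After shrinking $Y$ and choosing $N$ as in Theorem \ref{thm:eigen}(c), every $N$-deep point of $Y$ is classical and congruent to $\pi$ modulo $p^m$.

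Let $\Omega\subset M^\Sigma$ be the open set of points that are regular and indecomposable at all places. A representative of an $N$-deep point either lies outside $\Omega$ or belongs to $\cD$. By Proposition \ref{prop:flow}, the orbit of $z$ lies in $Z\cup(M^\Sigma\smallsetminus\Omega)$. The orbit is irreducible and meets $\Omega$, so it lies in $Z$.

Since $\cD$ is dense in $Z$, every $\theta_{v,I}$ is tangent to $Z$. Lemma \ref{lem:start} and Corollary \ref{cor:product}(b) now give $Z=M^\Sigma$. \qed

\subsection{Proof of Theorem \ref{thm:main2}}

Each of (ii) and (iii) provides a regular generic classical point of $\cC$. Such a point is linked, because $u_{r,r+1}\neq0$ is the condition for a point of $M_{[n],[r]}$ to lie in $M_{[n],[r-1]\cup\{r+1\}}$. So each of them implies (i).

Conversely, let $y_0\in\cC$ be as in (i), so that it is linked at every place. If $P$ splits a non-critical flag and contains exactly one of $r$ and $r+1$, then $u_{r,r+1}=0$. Hence a linked flag is indecomposable, and the Galois representation at $y_0$ is irreducible. By Theorem \ref{thm:liu}, a small neighborhood $Y$ of $y_0$ in $\cC$ is a full family.

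The groups $H^0$ and $H^2$ of $\cR(\delta_{v,r}/\delta_{v,r+1})$ vanish at $y_0$, and hence nearby. So the class of each adjacent extension is a section of a line bundle that does not vanish at $y_0$. After shrinking $Y$, all of its arithmetic points are linked.

Let $Y'\subset Y$ be an affinoid neighborhood of any arithmetic point, and take $N$ as in Theorem \ref{thm:eigen}(c). Let $Z$ be the Zariski closure of the representatives of the $N$-deep points of $Y'$, all of which are classical. By Proposition \ref{prop:flow}, $Z$ contains a point that is linked at every place, and every $\theta_{v,[r]}$ is tangent to $Z$. Corollary \ref{cor:product}(a) gives $Z=M^\Sigma$, which proves (iii).

In particular, each such $Y'$ contains a regular generic classical point. The Zariski closure of these points in $\cC$ therefore contains every arithmetic point of $Y$. By \S\ref{subsec:start} and Theorem \ref{thm:eigen}(a), the arithmetic points are Zariski dense in a neighborhood of $y_0$. As $\cC$ is irreducible, (ii) follows. \qed

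\end{document}
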